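\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\D{\mathbb D}
\def\CP{{\mathbb C}{\mathbb P}}
\def\calO{{\mathcal O}}
\def\calG{{\mathcal G}}
\def\ssminus{\smallsetminus}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Complexity one torus actions]
{Complexity one torus actions on compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an $n-1$ dimensional compact torus act faithfully and holomorphically on a compact connected complex manifold of dimension $n$. We prove that if the Todd genus is nonzero, or if the odd Betti numbers vanish, then the manifold is equivariantly biholomorphic to an algebraic variety. A torus of dimension $n-2$ does not suffice. Assuming only a fixed point, we show that algebraicity can fail in exactly two ways. As a consequence, no complex structure on the six-sphere is invariant under a two dimensional torus.
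\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

We first fix some terminology for torus actions.

Let $G=(S^1)^d$ act faithfully, by biholomorphisms, on a compact connected complex manifold $M$ of complex dimension $n$. The action extends to a holomorphic action of $T=(\C^*)^d$; see \cite[\S 2]{IK}. Its \emph{complexity} is $n-d$. We call the action \emph{algebraic} if $M$ is equivariantly biholomorphic to a smooth complete variety\footnote{A variety is a scheme, not merely an algebraic space. It need not be projective.} with an algebraic $T$-action. A fixed point, or the component of the fixed point set that contains it, is \emph{extremal} if its nonzero isotropy weights lie in an open half-space. The \emph{Todd genus} of $M$ is $\Td(M)=\chi(M,\calO_M)$.

Algebraic actions of complexity zero are described by fans, and those of complexity one by divisorial fans on curves \cite{AHS}. Ishida and Karshon \cite{IK} proved that every action of complexity zero with a fixed point is algebraic. In complexity zero, every fixed point is isolated and extremal. Our main theorem obtains algebraicity from a smaller torus:

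\begin{Theorem}\label{main}
Let $M$ be a compact connected complex manifold of complex dimension $n\geq2$ on which $(S^1)^{n-1}$ acts faithfully by biholomorphisms. Assume one of the following.
\begin{enumerate}
\item[(i)] There is an isolated extremal fixed point.
\item[(ii)] $\Td(M)\neq0$.
\item[(iii)] $H^{\mathrm{odd}}(M;\Q)=0$.
\end{enumerate}
Then the action is algebraic, and $M$ is equivariantly birational to $T\times C$, where $C$ is a curve of genus $1-\Td(M)$. In cases {\rm(i)} and {\rm(iii)}, $M$ is rational and $\Td(M)=1$.
\end{Theorem}

A fixed point alone does not imply algebraicity. Our second theorem says what can happen instead.

\begin{Theorem}\label{trichotomy}
Let $M$ be a compact connected complex manifold of complex dimension $n\geq 2$ on which $(S^1)^{n-1}$ acts faithfully by biholomorphisms, with a fixed point. Then exactly one of the following holds.
\begin{enumerate}
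\item[(A)] The action is algebraic.
\item[(B)] Some component of the fixed point set of a codimension one subtorus is a surface of class {\rm VII} that contains an elliptic curve of $(S^1)^{n-1}$-fixed points.
\item[(C)] The fixed point set is finite, no fixed point is extremal, and $n\geq3$. There is an invariant holomorphic map from $M$ onto a compact Riemann surface whose general fibre contains a dense $T$-orbit and no fixed point. If $n=3$, the general fibre is a compact complex torus.
\end{enumerate}
\end{Theorem}

Every almost complex structure on $S^6$ has Todd genus $c_1c_2/24=0$. So Theorem~\ref{main}(iii) has the following consequence.

\begin{Corollary}\label{sphere}
No complex structure on $S^6$ is preserved by a faithful action of $(S^1)^2$.
\end{Corollary}

\begin{Remark}\
\begin{enumerate}
\item
Theorem~\ref{main} contains the theorem of \cite{IK} for $n\geq 2$. If $(S^1)^n$ acts with weights $\alpha_1,\ldots,\alpha_n$ at a fixed point, then the subtorus $\ker(\alpha_1-\alpha_2)$ satisfies (i). The proof of Lemma~\ref{coordinates} shows that linearizing coordinates at this point are rational functions, so the variety $M$ is toric.

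Ishida \cite{ishida} extended \cite{IK} to \emph{maximal} actions, those for which $\dim G+\dim G_x=2n$ at some point $x$. An action of $(S^1)^{n-1}$ is never maximal.

\item
Case (iii) extends to complexity one the theorem of Ishida and Masuda \cite{IM} that $\Td(M)=1$ when $(S^1)^n$ acts and the odd cohomology vanishes. For $n=2$ our theorems follow from the classification of surfaces with $\C^*$-actions; see \cite{CHK,hausen}. For $n=3$, twistor spaces with $(S^1)^2$-symmetry were analyzed by Fujiki \cite{fujiki}.

\item
The dimension $n-1$ is optimal for every $n\geq3$, even if (ii) and (iii) both hold. Honda \cite{honda} showed that the connected sum of four copies of $\CP^2$ has a twistor space $Z$ that is not Moishezon and has a nontrivial holomorphic circle action. The product $Z\times\CP^{n-3}$ has a faithful $(S^1)^{n-2}$-action, Todd genus one, and no odd cohomology, and it is not algebraic.

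\item
The complex structures on $S^6$ in Alp\"oge's manuscript \cite{alpoge} (see also Engel \cite{engel}) have a holomorphic $\C^*$-action \cite[Proposition 9.23]{alpoge}. By Corollary~\ref{sphere}, no larger torus is possible. Integrability is essential here: the octonionic almost complex structure on $S^6$ is preserved by a maximal torus of $G_2$.

\item
Case (B) occurs for every $n\geq2$: rotate the first $n-1$ coordinates of the Hopf manifold $(\C^n\ssminus\{0\})/(z\sim2z)$. Case (C) occurs for every $n\geq3$; see Example~\ref{example}. We do not classify the manifolds in these two cases up to biholomorphism.
\end{enumerate}
\end{Remark}

\section{Charts at fixed points}
\label{sec:charts}

For the rest of the paper, $M$ is a compact connected complex manifold of dimension $n\geq2$, $d=n-1$, and $G=(S^1)^d$ acts on $M$ faithfully by biholomorphisms.

Set $N=\Hom(S^1,G)\cong\Z^d$ and $N_\R=\Lie G\cong\R^d$. We write $x^\alpha$ for the value at $x\in T$ of the character with weight $\alpha$. For $u\in\C^*$ and $\nu\in N$, and for $s>0$ and $\xi\in N_\R$, the elements $u^\nu$ and $s^\xi$ of $T$ are defined coordinatewise, and so is $\log|x|\in N_\R$. Let $\Xi$ be the exterior product of the $d$ holomorphic vector fields that generate the $T$-action.

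Let $p$ be a fixed point, with weights $\alpha_1,\ldots,\alpha_n$, and let $T$ act on $\C^n$ with these weights. By faithfulness, they generate the weight lattice. So they satisfy a relation
$$a_1\alpha_1+\dots+a_n\alpha_n=0$$
with $a=a(p)\in\Z^n$ primitive and unique up to sign. We choose the sign so that some entry is positive. There are three possibilities.
\begin{itemize}
\item The vector $a$ has entries of both signs. Then $p$ is isolated and extremal.
\item It has exactly one nonzero entry. Then $p$ lies on a curve of fixed points, and it is extremal.
\item It is nonnegative with at least two nonzero entries. Then $p$ is isolated and not extremal.
\end{itemize}
Choose $b\in\Z^n$ with $\sum a_ib_i=1$. The formula
\begin{equation}\label{xu}
z_i=x^{\alpha_i}u^{b_i}
\end{equation}
gives an equivariant isomorphism $(x,u)\mapsto z$ from $T\times\C^*$ to $(\C^*)^n$, under which $u=z^a:=\prod z_i^{a_i}$. In particular, $\Xi$ is not identically zero.

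Let $\D^n$ be the unit polydisc and $\Omega_p=T\cdot\D^n$. The torus $T$ acts as the group of diagonal matrices $t$ with $t^a=1$. Hence $\Omega_p=\C^n$ if $a$ has entries of both signs, and $\Omega_p=\{|z^a|<1\}$ otherwise.

\begin{Lemma}\label{chart}
There is a $T$-equivariant local biholomorphism $\psi_p\colon\Omega_p\to M$ with $\psi_p(0)=p$ that is injective on $\D^n$. If $p$ is extremal, $\psi_p$ is injective.
\end{Lemma}

\begin{proof}
Averaging a chart, as in \cite[\S3]{IK}, gives a $G$-equivariant open holomorphic embedding $\psi\colon\D^n\to M$ with $\psi(0)=p$. For $z\in\D^n$, the open set $\{t\in T\mid tz\in\D^n\}$ is defined by linear inequalities in $\log|t|$, so it is connected. The holomorphic identity $\psi(tz)=t\psi(z)$ holds for $t\in G$, hence on this whole set. So $\psi_p(tz):=t\psi(z)$ is well defined. If $p$ is extremal, take $\xi$ positive on the nonzero weights. For small $s$, the element $s^\xi$ moves any two given points of $\Omega_p$ into $\D^n$. This gives injectivity.
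\end{proof}

\section{Invariant curves and surfaces}
\label{sec:surfaces}

For a holomorphic circle action on a compact complex manifold $Z$, a fixed component is a \emph{source} if its normal weights are all positive, and a \emph{sink} if they are all negative. The holomorphic Lefschetz formula gives
\begin{equation}\label{todd}
\Td(Z)=\sum_{F\text{ a source}}\Td(F)=\sum_{F\text{ a sink}}\Td(F);
\end{equation}
see \cite{kosniowski}. We assign genus zero to a point, so that $\Td(F)=1-g(F)$ for points as well as curves.

The next lemma is known (compare \cite{CHK,hausen}); we include a short proof. A surface is of class VII if it has Kodaira dimension $-\infty$ and $b_1=1$.

\begin{Lemma}\label{surface}
Let $Z$ be a compact connected complex curve or surface with a nontrivial holomorphic circle action that has a fixed point.
\begin{enumerate}
\item There is a source or a sink.
\item If $Z$ is projective, it has one source and one sink. They have the same genus, and the points whose $\C^*$-orbit closure meets the sink are dense. In particular, if $Z$ is a curve then it is $\CP^1$.
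\item If $Z$ is not projective, it is a surface of class {\rm VII}, and every source is an elliptic curve.
\end{enumerate}
\end{Lemma}

\begin{proof}
If (1) fails, then $Z$ is a surface and each fixed point has weights $k_1,k_2$ with $k_1k_2<0$. This contradicts the localization formula $\sum 1/(k_1k_2)=0$ of \cite{AB}.

For (2), choose an invariant K\"ahler metric. By Frankel \cite{frankel}, the action has a momentum map. It is a perfect Morse--Bott function with even indices and coindices, and its gradient flow is the action of $\R_{>0}\subset\C^*$. So there is one source and one sink, each has a dense basin, and each has the same first Betti number as $Z$.

For (3), note that the action of $\C^*$ on $H^0(Z,K_Z^m)$, $m\geq1$, preserves $\int|\omega|^{2/m}$ and is therefore trivial. In linear coordinates at a source or a sink, every invariant pluricanonical form is zero. So $Z$ has Kodaira dimension $-\infty$. By the Enriques--Kodaira classification \cite{BHPV}, $Z$ is of class VII, with $h^{1,0}=0$, $h^{0,1}=1$ and $\Td(Z)=0$.

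Let $F$ be a fixed curve. The generating vector field vanishes on $F$, so contraction with it embeds $H^0(K_Z(F))$ in $H^0(\Omega^1_Z)=0$. By Serre duality $H^2(\calO_Z(-F))=0$. Hence $H^1(\calO_Z)\to H^1(\calO_F)$ is onto, and $g(F)\leq1$. All terms in \eqref{todd} are thus nonnegative, so they vanish.
\end{proof}

\section{Obtaining orbit closures}
\label{sec:closures}

We will twice use the following form of the wall crossing argument of \cite[\S6]{IK}.

\begin{Lemma}\label{cover}
Let $\mathcal P$ be a nonempty family of $d$ dimensional closed convex polyhedra in $N_\R$ whose facets lie in a locally finite set $\mathcal H$ of hyperplanes. Suppose that every facet of a member of $\mathcal P$ is also a facet of a member on its opposite side. Then $\mathcal P$ covers $N_\R$.

More precisely, let $A$ and $A'$ be closed chambers of $\mathcal H$ that are separated by $k$ hyperplanes, and let $A\subset P\in\mathcal P$. Then $A'$ lies in a member that is reached from $P$ by crossing at most $k$ facets.
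\end{Lemma}

\begin{proof}
Each member is a union of chambers. Join interior points of $A$ and $A'$ by a segment that meets the $k$ hyperplanes one at a time. The segment can leave a member only through the relative interior of a facet, and it then enters the member on the other side.
\end{proof}

In the rest of this section and in the next one we assume:
\begin{itemize}
\item[$(*)$] There is an extremal fixed component $F_0$, and either $g(F_0)\neq1$ or statement (B) of Theorem~\ref{trichotomy} is false.
\end{itemize}

For an extremal component $F$ with weights $\alpha_1,\ldots,\alpha_n$, set
$$\sigma_F=\{\xi\in N_\R\mid\langle\alpha_i,\xi\rangle\geq0\text{ for all }i\},
\qquad W_F=\bigcup_{p\in F}\psi_p(\Omega_p).$$
The cone $\sigma_F$ has dimension $d$. The set $W_F$ is an invariant open neighbourhood of $F$. If $\xi$ is interior to $\sigma_F$ and $y\in W_F$, then $s^\xi y$ tends to a point of $F$ as $s\to0$. So $W_F$ is exactly the set of points whose $T$-orbit closure meets $F$.

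Let $\mathcal F$ be the finite set of extremal components $F$ with $g(F)=g(F_0)$ and $\overline{W_F}=\overline{W_{F_0}}$.

\begin{Lemma}\label{complete}
The cones $\sigma_F$, for $F\in\mathcal F$, cover $N_\R$.
\end{Lemma}

\begin{proof}
Let $F\in\mathcal F$ and let $\tau$ be a facet of $\sigma_F$. Let $H$ be the subtorus whose Lie algebra is spanned by $\tau$, and let $Z$ be the component of $M^H$ that contains $F$. The normal $H$-weights are constant along $Z$. They span $(\Lie H)^*$, so $\dim Z\leq2$. They cut out $\tau$ in $\Lie H$, and they are positive on every $\eta$ in the relative interior of $\tau$.

Identify $G/H$ with $S^1$ by the primitive weight $\beta$ that vanishes on $\tau$ and is nonnegative on $\sigma_F$. This circle acts nontrivially on $Z$, and $F$ is a source. By $(*)$ and Lemma~\ref{surface}, $Z$ is projective and has a sink $F'$ with $g(F')=g(F)$. The nonzero weights of $F'$ along $Z$ are negative multiples of $\beta$. Moving $\eta$ slightly into $\{\beta<0\}$ makes it positive on all nonzero weights of $F'$. So $F'$ is extremal, and $\sigma_{F'}$ lies in $\{\beta\leq0\}$ and has $\tau$ as a facet.

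For $p\in F$, write the points of $\Omega_p$ as $(z',z'')$, where $z'$ consists of the coordinates on which $H$ acts trivially. Then $s^\eta(z',z'')\to(z',0)$ as $s\to0$. The points $\psi_p(z',0)$ form an open subset of $Z$. By Lemma~\ref{surface}(2), for a dense set of $z'$ their orbit closures meet $F'$, and then $\psi_p(z',z'')\in W_{F'}$. Hence $W_F\subset\overline{W_{F'}}$. By symmetry $W_{F'}\subset\overline{W_F}$. So $F'\in\mathcal F$, and Lemma~\ref{cover} applies.
\end{proof}

\begin{Corollary}\label{closure}
There is a nonempty invariant open set $W\subset M$ such that every $y\in W$ has trivial stabilizer in $T$, the closure $\overline{Ty}$ is an irreducible analytic hypersurface, and the characters of $T\cong Ty$ are meromorphic on $\overline{Ty}$.
\end{Corollary}

\begin{proof}
The sets $W_F$, for $F\in\mathcal F$, are open and dense in $\overline{W_{F_0}}$. Fix $p_0\in F_0$, and let $W$ be the intersection of these sets with $\psi_{p_0}(\Omega_{p_0}\cap(\C^*)^n)$. Then $W$ is nonempty and open, and $T$ acts freely on it by Lemma~\ref{chart}.

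Let $X$ be the complete toric variety whose fan is cut out by the kernels of all nonzero weights at fixed points. By Lemma~\ref{complete}, each cone $\sigma$ of this fan lies in $\sigma_F$ for some $F\in\mathcal F$. Write $y\in W$ as $\psi_p(z)$ with $p\in F$. The orbit map
$$t\mapsto ty=\psi_p(t^{\alpha_1}z_1,\ldots,t^{\alpha_n}z_n)$$
extends to the affine chart of $\sigma$, because the $\alpha_i$ are nonnegative on $\sigma$. These extensions agree on overlaps by continuity. They give an equivariant holomorphic map from $X$ onto $\overline{Ty}$, which is analytic by Remmert's theorem. The map is injective on $T$, and it sends $X\ssminus T$ to points with nontrivial stabilizer. So it is bimeromorphic.
\end{proof}

The last lemma of this section does not use $(*)$.

\begin{Lemma}\label{fibration}
Suppose that $M$ has a fixed point and infinitely many $T$-invariant irreducible compact hypersurfaces. Then there are a $T$-equivariant modification $\pi\colon\widetilde M\to M$, with $\widetilde M$ smooth, and an invariant holomorphic map $f$ with connected fibres from $\widetilde M$ onto a compact Riemann surface $C$.
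\end{Lemma}

\begin{proof}
The orbits define a singular holomorphic foliation of codimension one. The given hypersurfaces are invariant under it, except perhaps for the finitely many on which $\Xi$ vanishes. The theorem of Jouanolou and Ghys \cite{ghys} states that a codimension one singular holomorphic foliation on a compact connected complex manifold, with infinitely many invariant irreducible hypersurfaces, has a nonconstant meromorphic first integral. This function is $T$-invariant. Take an equivariant resolution \cite{BM} of its graph in $M\times\CP^1$, and take the Stein factorization of the projection to $\CP^1$.
\end{proof}

In a smooth fibre of $f$, the set $\{\Xi\neq0\}$ is connected and is a union of open orbits. So it is either empty or a single dense orbit, and it is empty for only finitely many fibres.

\section{Isomorphism with an algebraic variety}
\label{sec:algebraic}

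We continue to assume $(*)$. By Corollary~\ref{closure}, Lemma~\ref{fibration} applies. We also view $f$ as a meromorphic map on $M$.

\begin{Lemma}\label{birational}
There are nonzero meromorphic functions $w_1,\ldots,w_d$ on $M$ with $w_j(ty)=t_jw_j(y)$ for $t\in T$. The map
$$\Psi=(w,f)\colon M\dashrightarrow(\CP^1)^d\times C$$
is bimeromorphic.
\end{Lemma}

\begin{proof}
Let $Y_c=f^{-1}(c)\subset\widetilde M$. For $k\geq1$, the sheaf $E_k=f_*K_{\widetilde M}^{-k}$ is coherent and torsion free, so it is a vector bundle on $C$. The torus acts on it fibrewise, and it splits into weight subbundles. By Grauert's base change theorem and adjunction, for $c$ outside a countable set the fibre of $E_k$ at $c$ is equivariantly isomorphic to $H^0(Y_c,K_{Y_c}^{-k})$ for every $k$.

For $c$ in a nonempty open set, $Y_c$ is smooth and is the strict transform of $\overline{Ty}$ for some $y\in W$. Choose such a $c$ outside the countable set. On $Y_c$, the field $\Xi$ is an invariant anticanonical section that vanishes exactly off the open orbit. By Corollary~\ref{closure}, the coordinate characters $t_1,\ldots,t_d$ of this orbit are meromorphic on $Y_c$. So for large $k$ the sections $\Xi^k,t_1\Xi^k,\ldots,t_d\Xi^k$ are holomorphic. The corresponding weight subbundles of $E_k$ are therefore nonzero. Since $C$ is a compact Riemann surface, they have nonzero meromorphic sections $s_0,s_1,\ldots,s_d$. Set $w_j=s_j/s_0$.

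On a dense invariant Zariski open subset of $M$, the map $w$ takes values in $T$ and each fibre of $f$ is a single orbit. By equivariance $\Psi$ is injective there. Hence it is bimeromorphic.
\end{proof}

Thus $M$ is Moishezon. To see that it is a variety we need rational local coordinates.

\begin{Lemma}\label{coordinates}
For every fixed point $p$ there are $n$ meromorphic functions on $M$ that form a holomorphic coordinate system near $p$. If some fixed point is isolated and extremal, then $C\cong\CP^1$.
\end{Lemma}

\begin{proof}
In the coordinates \eqref{xu}, equivariance gives
$$\Psi\circ\psi_p=(x\,e(u),\,h(u)).$$
The components of $x$ are Laurent monomials in $z$, so $e(z^a)$ and $h(z^a)$ are meromorphic on $\Omega_p$. Restrict them to a curve on which one coordinate $z_i$ with $a_i\neq0$ varies and the others equal $1$. (The translates of this curve are dense, so it lies in no proper invariant analytic subset.) If $a_i>0$ we find that $e$ extends meromorphically, and $h$ holomorphically, to $u=0$. If $a_i<0$ we find the same at $u=\infty$.

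Suppose that $a$ has entries of both signs. Then $e$ is rational and $h$ is a map $\CP^1\to C$. Since $\psi_p$ is injective and $\Psi$ is generically injective, $h$ is an isomorphism. So $u=h^{-1}\circ f$ and $x=w/e(u)$ extend meromorphically to $M$, and so do $z_1,\ldots,z_n$.

Suppose now that $a\geq0$. We claim that $h$ is unramified at $0$. If not, there is a germ of a biholomorphism $\iota\neq\mathrm{id}$ of $(\C,0)$ with $h\circ\iota=h$. The map
$$(x,u)\mapsto\big(x\,e(u)/e(\iota(u)),\ \iota(u)\big)$$
multiplies each $z_i$ by a function of $u$ that is holomorphic and nonzero at $0$. It is thus a nontrivial germ of a biholomorphism of $(\C^n,0)$, and it preserves $\Psi\circ\psi_p$. But $\Psi\circ\psi_p$ is injective on a dense open subset of $\D^n$. This proves the claim.

Let $v$ be the pullback to $M$ of a meromorphic function on $C$ with a simple zero at $h(0)$. Near $p$, the function $v$ is $u$ times a unit, and $w^{\alpha_i}$ is $z_iu^{k_i}$ times a unit for some $k_i\in\Z$. The functions $w^{\alpha_i}v^{-k_i}$ are the required coordinates.
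\end{proof}

\begin{Lemma}\label{algebraic}
Under assumption $(*)$ the action is algebraic, and $M$ is equivariantly birational to $T\times C$.
\end{Lemma}

\begin{proof}
By Artin's theorem \cite[Theorem 7.3]{artin}, analytification is an equivalence between proper algebraic spaces over $\C$ and compact Moishezon spaces. So $M$ is a smooth proper algebraic space whose rational functions are its meromorphic functions. The action map $T\times M\to M$ is holomorphic, and it is rational by Lemma~\ref{birational}. Hence it is a morphism.

By Lemma~\ref{coordinates}, each fixed point has a Zariski open neighbourhood with an \'etale map to $\C^n$. An algebraic space that is separated and quasi-finite over a scheme is a scheme \cite[II.6.16]{knutson}. So the largest open subscheme of $M$ contains all fixed points. Its complement is proper and $T$-invariant. If it had a point, successive limits under the $d$ coordinate one-parameter subgroups would give a fixed point in it. So it is empty.
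\end{proof}

\section{The case without extremal fixed points}
\label{sec:nonextremal}

In this section we assume that $M$ has fixed points and that none is extremal. Then there are finitely many, and $a(p)\geq0$ for each of them.

Let $r(p)\geq 2$ be the number of positive entries of $a(p)$. Let $H_p$ be the identity component of the common kernel of the corresponding weights, and let $Z_p$ be the component of $M^{H_p}$ through $p$. Because the relation $a(p)$ is unique, $\dim Z_p=r(p)$ and $\dim H_p=n-r(p)$. So the action on $Z_p$, modulo its kernel, has complexity one.

\begin{Lemma}\label{core}
The action on $Z_p$ has no extremal fixed point, and $r(p)\geq3$.
\end{Lemma}

\begin{proof}
The $n-r(p)$ normal $H_p$-weights of $Z_p$ form a basis of $(\Lie H_p)^*$, so some $\eta\in\Lie H_p$ is positive on them. Suppose that $\xi$ is positive on the nonzero weights of $T_qZ_p$ at a fixed point $q$. Then $\eta+\epsilon\xi$, for small $\epsilon>0$, shows that $q$ is extremal in $M$, a contradiction. Lemma~\ref{surface}(1) now excludes $r(p)=2$.
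\end{proof}

It follows that no two weights at a fixed point are proportional. So each coordinate axis at $p$ lies in a one dimensional fixed component of a subtorus. By Lemma~\ref{surface}, this curve is a $\CP^1$ that joins $p$ to another fixed point. We call it an \emph{edge}.

Write $\Phi_p(x,u)=\psi_p(z)$ for $x\in T$ and $0<|u|<1$, with $z$ as in \eqref{xu}. Set
$$y_i(\xi)=\langle\alpha_i,\xi\rangle+b_i,\qquad
P_p=\{\xi\in N_\R\mid y_i(\xi)\geq0\text{ for all }i\}.$$
The functions $y_i$ identify $P_p$ with $\{y\in\R^n_{\geq0}\mid\sum a_iy_i=1\}$. This is the product of a simplex of dimension $r(p)-1$ and an orthant of dimension $n-r(p)$. Its $n$ facets correspond to the edges at $p$.

Let $\calG$ be the group of maps
$$\gamma(x,u)=\big(x\,u^{\nu}c(u),\ h(u)\big),$$
where $\nu=\nu(\gamma)\in N$, $c$ is a holomorphic germ $(\C,0)\to T$, and $h$ is a germ of a biholomorphism of $(\C,0)$. These maps, and identities that involve them, are considered for all $x\in T$ and all sufficiently small $u\neq0$. The map $\nu\colon\calG\to N$ is a homomorphism.

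\begin{Lemma}\label{transition}
For an edge $E$ from $p$ to $p'$ there is $\gamma_E\in\calG$ with $\Phi_p=\Phi_{p'}\circ\gamma_E$. The polyhedra $P_p$ and $P_{p'}-\nu(\gamma_E)$ share the facet that corresponds to $E$, and they lie on opposite sides of it.
\end{Lemma}

\begin{proof}
Use primes for the data at $p'$. Let $E$ correspond to the first axis at both ends, so that $\alpha_1'=-\alpha_1$. The maps $\psi_p$ and $\psi_{p'}$ identify these axes with $E\ssminus\{p'\}$ and $E\ssminus\{p\}$. A local biholomorphism that is injective on a compact set is injective near it. Hence $z'=\psi_{p'}^{-1}\psi_p(z)$ defines a $G$-equivariant open embedding of a neighbourhood of the unit circle in the first axis. We take this neighbourhood to be an annulus times a polydisc.

The Laurent series of $z_j'$ contains only monomials of weight $\alpha_j'$. Any two of these differ by a power of $u=z^a$. The exponents of $z_2,\ldots,z_n$ are nonnegative, and $a_i>0$ for some $i\geq2$. So $z_j'$ is a monomial times a holomorphic function $\epsilon_j(u)$ with $\epsilon_j(0)\neq0$. Along the circle, $z_1'$ is nonzero, and $z_2',\ldots,z_n'$ vanish and have independent differentials. After renumbering, therefore,
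\begin{equation}\label{zz}
z_1'=z_1^{-1}\epsilon_1(u),\qquad z_j'=z_jz_1^{k_j}\epsilon_j(u)\quad(j\geq2)
\end{equation}
for some integers $k_j$.

The exponent matrix in \eqref{zz} is unimodular. So $u'=z^m\epsilon(u)$, where $\epsilon(0)\neq0$ and $m$ is a primitive relation among the $\alpha_i$ with $m_j=a_j'$ for $j\geq2$. This forces $m=a$. Likewise, each component of $x'/x$ is an invariant Laurent monomial, that is, a power of $u$, times a unit in $u$. Thus $(x',u')=\gamma_E(x,u)$ with $\gamma_E\in\calG$. The identity $\Phi_p=\Phi_{p'}\circ\gamma_E$ holds on an open set where $u$ takes arbitrarily small values. By the identity theorem, it holds for all $x$ and all small $u$.

Finally, put $(x,u)=(s^\xi,s)$ in \eqref{zz} and compare orders as $s\to0$. With $\nu=\nu(\gamma_E)$, we get
\begin{equation}\label{yy}
y_1'(\xi+\nu)=-y_1(\xi),\qquad y_j'(\xi+\nu)=y_j(\xi)+k_jy_1(\xi)\quad(j\geq2).
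\end{equation}
This gives the statement about the polyhedra.
\end{proof}

Fix a fixed point $p_0$, and put $\Phi=\Phi_{p_0}$. Call a pair $(p,\gamma)$ \emph{admissible} if $\Phi=\Phi_p\circ\gamma$, and call $P_p-\nu(\gamma)$ its \emph{tile}. If $(p,\gamma)$ is admissible and $E$ is an edge from $p$ to $p'$, then $(p',\gamma_E\gamma)$ is admissible. All facets of tiles lie in the hyperplanes $\langle\alpha,\xi\rangle=k$, where $k\in\Z$ and $\alpha$ is one of the finitely many weights. By Lemmas~\ref{transition} and~\ref{cover}, the tiles cover $N_\R$.

Let $\Gamma=\{\gamma\in\calG\mid\Phi\circ\gamma=\Phi\}$. For each $p$, the elements $\gamma$ for which $(p,\gamma)$ is admissible, if any, form one coset $\gamma\Gamma$.

\begin{Lemma}\label{holonomy}
The homomorphism $\nu$ embeds $\Gamma$ in $N$, and its image has rank at least $2$. If $r(p)=n$ for all $p$, the rank is $d$. The subgroup $\Gamma_0\subset\Gamma$ of elements with $h=\mathrm{id}$ has finite index.
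\end{Lemma}

\begin{proof}
Let $\gamma\in\Gamma$ with $\nu(\gamma)=0$, and let $\xi$ be interior to $P_{p_0}$. The $z$-coordinates of $(s^\xi,s)$ and of $\gamma(s^\xi,s)$ tend to zero as $s\to0$. Since $\psi_{p_0}$ is injective on $\D^n$, these points coincide for small $s$. So $\gamma$ is the identity. In particular, $\Gamma$ is abelian and finitely generated.

There are finitely many tiles up to translation by $\nu(\Gamma)$. Each is within bounded distance of a subspace of dimension $n-r(p)\leq d-2$. Bounded neighbourhoods of finitely many proper subspaces cannot cover $N_\R$. Both statements about the rank follow.

Let $\gamma_1\in\Gamma$ be nontrivial, and choose $\gamma_2\in\Gamma$ so that $\nu_1=\nu(\gamma_1)$ and $\nu_2=\nu(\gamma_2)$ are independent. The equation $\gamma_1\gamma_2=\gamma_2\gamma_1$ gives
\begin{equation}\label{commute}
\Big(\frac{h_2(u)}u\Big)^{\nu_1}\,\frac{c_1(h_2(u))}{c_1(u)}
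=\Big(\frac{h_1(u)}u\Big)^{\nu_2}\,\frac{c_2(h_1(u))}{c_2(u)}.
\end{equation}
Set $u=0$ and apply a character that annihilates $\nu_1$ but not $\nu_2$. This shows that $h_1'(0)$ is a root of unity. So the subgroup on which $h'(0)=1$ has finite index.

Now take $\gamma_1$ and $\gamma_2$ as before, but in this subgroup. If $h_1\neq\mathrm{id}$, we can write $h_i(u)=u(1+\kappa_iu^k+\cdots)$ with $k\geq1$ and $(\kappa_1,\kappa_2)\neq(0,0)$. The quotients of the $c_i$ in \eqref{commute} are $1+O(u^{k+1})$. The terms of order $k$ then give $\kappa_2\nu_1=\kappa_1\nu_2$, which contradicts independence. So this subgroup is $\Gamma_0$.
\end{proof}

\begin{Lemma}\label{leaves}
For small $u\neq0$, the closure $D_u$ of the orbit $O_u=\Phi(T\times\{u\})$ is a compact leaf in the regular part of the orbit foliation. If $r(p)=n$ for all $p$, then $D_u=O_u$.
\end{Lemma}

\begin{proof}
Let $(p_j,\gamma_j)$, $1\leq j\leq m$, represent the admissible pairs modulo right multiplication by $\Gamma_0$. Let $Q_j$ be their tiles and $Q=\bigcup Q_j$. Crossing a facet changes $\nu(\gamma)$ by a bounded amount. Two chambers at distance $R$ are separated by $O(1+R)$ of our hyperplanes. So Lemma~\ref{cover} gives a constant $A>0$ such that for every $\xi\in N_\R$ there is $\lambda\in\Gamma_0$ with
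\begin{equation}\label{walk}
\xi+\nu(\lambda)\in Q\quad\text{and}\quad|\nu(\lambda)|\leq A\,(1+\dist(\xi,Q)).
\end{equation}

Each $\lambda\in\Gamma_0$ has the form $(x,u)\mapsto(x\lambda(u),u)$. As $\Gamma_0$ is finitely generated, all these maps are defined, and preserve $\Phi$, over one punctured disc. Put $\ell_u(x)=\log|x|/\log|u|$. The difference $\ell_u(\lambda(u))-\nu(\lambda)$ is additive in $\lambda$ and tends to zero as $u\to0$. So for small $u$,
$$|\ell_u(\lambda(u))-\nu(\lambda)|\leq|\nu(\lambda)|/(2A)\qquad\text{for all }\lambda\in\Gamma_0.$$
Fix such a $u$. Given $x\in T$, apply \eqref{walk} to $\xi=\ell_u(x)$. We get $\lambda$ with
$$\dist\big(\ell_u(x\lambda(u)),Q\big)\leq\tfrac12\big(1+\dist(\ell_u(x),Q)\big).$$
By iteration, every point of $O_u$ equals $\Phi(x,u)$ for some $x$ and $j$ with $\dist(\ell_u(x),Q_j)\leq2$. For such $x$, the $z$-coordinates of $\gamma_j(x,u)$ at $p_j$ are bounded by a constant that depends only on $u$.

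Let $h_j$ be the second component of $\gamma_j$, and let
$$L_j=\{z\in\C^n\mid z^{a(p_j)}=h_j(u)\}\subset\Omega_{p_j}.$$
This is a smooth closed hypersurface, and its dense orbit $L_j\cap(\C^*)^n$ maps onto $O_u$. So $\psi_{p_j}(L_j)\subset D_u$. On the other hand, we have shown that $O_u$, and hence $D_u$, is covered by the images of compact subsets of the $L_j$. Near each of its points, $D_u$ is therefore a finite union of images of germs of the $L_j$. These germs are plaques of the foliation, which is defined along $L_j$ by the nonvanishing form $d(z^{a(p_j)})$. Being compact and connected, $D_u$ is a leaf.

If $r(p)=n$ for all $p$, each $L_j$ is a single orbit, and so $D_u=O_u$.
\end{proof}

\begin{Corollary}\label{caseC}
Statement {\rm(C)} of Theorem~\ref{trichotomy} holds, for a map $f\colon M\to C$ with connected fibres.
\end{Corollary}

\begin{proof}
Any two of the hypersurfaces $D_u$ are equal or disjoint. There are infinitely many of them, because their union contains an open set. Apply Lemma~\ref{fibration}. The strict transform of each $D_u$ lies in a fibre of $f$, and all but finitely many fibres are irreducible. So there are two fibres with disjoint images in $M$. A fibre of $\pi$ is compact, connected and analytic, so its image under $f$ is a point or all of $C$, and the latter is now excluded. Thus $f$ descends to a holomorphic map on $M$.

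The general fibre has a dense orbit, as noted after Lemma~\ref{fibration}, and it misses the finite fixed point set. Lemma~\ref{core} gives $n\geq3$. If $n=3$, then $r(p)=3$ for all $p$, so $\Xi$ has no zero on $D_u=O_u$. Then $f(\{\Xi=0\})$ is a proper analytic subset of $C$. So the general fibre is one compact orbit, which is a complex torus.
\end{proof}

The following example uses Mumford's degeneration of tori \cite{mumford}. Related torus fibrations appear in \cite{alpoge,engel}, and one with a $(\C^*)^2$-action appears in \cite{GTY}.

\begin{Example}\label{example}
Triangulate $\R^2$ by the lines on which $\xi_1$, $\xi_2$ or $\xi_1+\xi_2$ is an integer. Place copies of this triangulation at heights $1$ and $-1$ in $\R^3$, and let $X$ be the toric manifold of the infinite fan of cones over their simplices. The last coordinate of $(x_1,x_2,u)\in(\C^*)^3$ extends to a map $X\to\CP^1$. The maps
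$$(x_1,x_2,u)\mapsto(ux_1,\,2x_2,\,u),\qquad(x_1,x_2,u)\mapsto(x_1/2,\,ux_2,\,u)$$
extend to $X$ and generate an action of $\Z^2$. They translate $\log|x|$ by $(\log|u|,\log2)$ and $(-\log2,\log|u|)$. These vectors are orthogonal and have the same nonzero length. So over $\C^*$ the quotient is a proper family of complex tori.

Consider the part of $X$ over $|u|\leq1/2$. It is covered by the closed unit polydiscs in the charts of the triangles. In the chart of a triangle, $|z_i|=|u|^{y_i}$, where the $y_i$ are the barycentric coordinates of $\ell_u(x)$. So on the polydisc of radius $2$, $\ell_u(x)$ stays within bounded distance of the triangle. An element $\lambda\in\Z^2$ moves $\ell_u(x)$ by at least $|\lambda|$. Hence the action is properly discontinuous, and so free. Every point with $u\neq0$ can be moved into a fixed finite union of closed unit polydiscs, so this part has compact quotient. The same argument applies over $|u|\geq2$.

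Thus $X/\Z^2$ is a compact threefold with a faithful $(S^1)^2$-action. It has four fixed points, each with $a=(1,1,1)$. Its product with $\CP^{n-3}$ is in case (C).
\end{Example}

\section{The case of vanishing odd cohomology}
\label{sec:odd}

Suppose that $H^{\mathrm{odd}}(M;\Q)=0$. We recall two facts about rational equivariant cohomology. First, by the localization theorem, each fixed component of each subtorus also has no odd cohomology. Its Euler characteristic is then positive, so it contains a $G$-fixed point. Second, let $M_k$ be the union of the $G$-orbits of dimension at most $k$. Since $H_G^*(M)$ is free over $H^*(BG)$, the Atiyah--Bredon sequence
\begin{equation}\label{bredon}
0\to H_G^*(M)\to H_G^*(M_0)\to H_G^{*+1}(M_1,M_0)\to H_G^{*+2}(M_2,M_1)\to\cdots
\end{equation}
is exact \cite{bredon,AFP}. Our use of it for $n\geq4$ is in the spirit of \cite{AM}.

\begin{Lemma}\label{odd}
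If $H^{\mathrm{odd}}(M;\Q)=0$, then $M$ has an extremal fixed point.
\end{Lemma}

\begin{proof}
Suppose not. There are fixed points, so Section~\ref{sec:nonextremal} applies. Choose $p$ with $r(p)$ minimal, and replace $M$ by $Z_p$. By Lemma~\ref{core} and the first fact above, this is again a counterexample. By minimality, we now have $r(q)=n\geq3$ at every fixed point $q$. So all tiles are simplices, and any $n-1$ weights at a fixed point are independent.

By the first fact, $M_1$ is the union of the edges. By exactness of \eqref{bredon} in degree zero, it is connected.

\smallskip\noindent\emph{The case $n\geq4$.}
Any three weights at a fixed point are independent. So $M_2$ is a union of two dimensional fixed components of codimension two subtori. Each has a fixed point and is a toric surface by \cite{IK}. Thus $M_2/G$ is a cell complex, obtained by attaching polygons to the graph $M_1/G$. For $*=0$, the last three displayed terms of \eqref{bredon} form its cellular cochain complex. Hence $H^1(M_2/G;\Q)=0$.

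Reversing an edge inverts $\gamma_E$, so $E\mapsto\nu(\gamma_E)$ is a cochain with values in $N$. We claim that it is a cocycle. Let $Z$ be one of the toric surfaces. At a fixed point $q\in Z$, let $P_q^Z$ be the face of $P_q$ on which $y_i=0$ for the two coordinates tangent to $Z$. For an edge $E\subset Z$ from $q$ to $q'$, equations \eqref{zz} and \eqref{yy} give $P_q^Z+\nu(\gamma_E)=P_{q'}^Z$. So the sum of the $\nu(\gamma_E)$ around the polygon translates a nonempty bounded set to itself. It is therefore zero, as claimed.

The sum along every closed edge path now vanishes. So only finitely many tiles are reached from $P_{p_0}$ by crossing facets. They are bounded, and they cover $N_\R$ by Lemma~\ref{cover}. This is a contradiction.

\smallskip\noindent\emph{The case $n=3$.}
Let $f\colon M\to C$ be as in Corollary~\ref{caseC}. It is constant on each edge, so it maps $M_1$ to a single point $o$. The $G$-action on $M^\circ=M\ssminus f^{-1}(o)$ is locally free. We will construct a closed one-form on $M^\circ$ and contradict Stokes' theorem.

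The pullback to $H^2_G(M)$ of a generator of $H^2(C)$ restricts to zero on the finite set $M_0$. It vanishes by \eqref{bredon}. So the second map in the exact Leray sequence
$$H^0(C,R^1f_*\R)\to H^2(C;\R)\to H^2(M;\R)$$
is zero, and $R^1f_*\R$ has a nonzero global section $\varphi$.

Let $U$ be a small disc about any point $c\in C$, and let $Y$ be a smooth fibre over $U\ssminus\{c\}$. The group $\pi_1(f^{-1}(U\ssminus\{c\}))$ maps onto $\pi_1(f^{-1}(U))$, and its quotient by $\pi_1(Y)$ is $\Z$. The boundary of a small disc transverse to a component of $f^{-1}(c)$ has nonzero image in $\Z$, and it is contractible in $f^{-1}(U)$. So the image of $\pi_1(Y)$ in $\pi_1(f^{-1}(U))$ has finite index, and $H^1(f^{-1}(U);\R)\to H^1(Y;\R)$ is injective. Since $R^1f_*\R$ is locally constant over the connected set of regular values, $\varphi$ is nonzero on every smooth fibre. Also, $\varphi$ vanishes on loops in $G$-orbits near $f^{-1}(o)$, because for $c=o$ the connected set $f^{-1}(U)$ contains a fixed point.

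As $H^2(C\ssminus\{o\};\R)=0$, the section $\varphi$ comes from a class in $H^1(M^\circ;\R)$. Represent this class by a closed $G$-invariant form, also denoted $\varphi$. Its contractions with the generating vector fields are constant, and they vanish by the previous paragraph. So $\varphi$ is basic. Let $(\theta_1,\theta_2)$ be a connection form for the action on $M^\circ$. Basic forms of degree five are zero, so the forms
$$\omega_j=\varphi\wedge d\theta_j\wedge\theta_1\wedge\theta_2,\qquad j=1,2,$$
are closed. Let $\Sigma$ be the preimage under $f$ of a small circle about $o$. It bounds a compact domain in $M^\circ$, so $\int_\Sigma\omega_j=0$.

We compute these integrals in another way. The map $f\circ\Phi$ is a nonconstant holomorphic function of $u$ alone, which tends to $o$ as $u\to0$. The preimage of our circle under it, near $u=0$, is a circle $S$ around $0$. By Lemma~\ref{holonomy}, $\Gamma_0$ has a basis $\lambda_1,\lambda_2$ with $\nu_i=\nu(\lambda_i)$ independent. Then $\log|\lambda_1(u)|$ and $\log|\lambda_2(u)|$ form a basis of $N_\R$ for $u\in S$. So $\widetilde\Sigma=(T\times S)/\Gamma_0$ is compact, and $\Phi$ induces a finite equivariant covering $\widetilde\Sigma\to\Sigma$.

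Let $t_1,t_2$ be the coordinates of $\log|x|$ in this basis, and let $t_3\in\R/\Z$ parametrize $S$. Then $\widetilde\Sigma$ is a principal $G$-bundle over $\R^3/\Z^3$. Its gluing map in the direction $t_i$, for $i=1,2$, is the loop $\lambda_i/|\lambda_i|\colon S\to G$, which has class $\nu_i$. So its Chern class is $\pm(\nu_1dt_1+\nu_2dt_2)\wedge dt_3$. The form $\varphi$ descends to $\R^3/\Z^3$, with class $\sum\varphi_idt_i$, say. Here $(\varphi_1,\varphi_2)\neq(0,0)$, because $\varphi$ is nonzero on the fibres of $f$. Integrating over the $G$-orbits, we obtain, up to a nonzero factor,
$$\Big(\int_\Sigma\omega_1,\int_\Sigma\omega_2\Big)=\varphi_1\nu_2-\varphi_2\nu_1\neq0.$$
This contradiction completes the proof.
\end{proof}

It remains to assemble the two theorems.

\begin{proof}[Proof of Theorem~\ref{trichotomy}]
If no fixed point is extremal, (C) holds by Corollary~\ref{caseC}. If some fixed point is extremal and (B) fails, (A) holds by Lemma~\ref{algebraic}.

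Case (B) excludes (A), because a smooth complete algebraic surface has even $b_1$. It excludes (C), because it gives infinitely many fixed points. In case (A), a generic one-parameter subgroup moves every point to a fixed point in the limit. Some fixed component then attracts an open set, and this component is extremal. So (A) excludes (C).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In each case there is an extremal component of genus different from one. In case (i) this is the hypothesis. In case (ii), apply \eqref{todd} to a circle in $G$ whose fixed point set is $M^G$. In case (iii), Lemma~\ref{odd} gives an extremal component, and it has no odd cohomology.

So $(*)$ holds. By Lemma~\ref{algebraic}, the action is algebraic and $M$ is equivariantly birational to $T\times C$. The Todd genus and the first Betti number are birational invariants of smooth complete varieties. Hence $\Td(M)=1-g(C)$ and $b_1(M)=2g(C)$. The latter gives $g(C)=0$ in case (iii), and Lemma~\ref{coordinates} gives $g(C)=0$ in case (i).
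\end{proof}

\end{document}
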